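\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aff}{\mathrm{Aff}\,}
\newcommand{\Inf}{\mathrm{Inf}\,}
\newcommand{\Typ}{\mathrm{Typ}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\un}{\mathbf{1}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Refinable traces and dynamical comparison]
{Refinable traces, dynamical comparison, and countable extreme boundaries}
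\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a metrizable Choquet simplex. We show that the refinable
traces of the simple dimension groups with trace space $K$ all give
unperforated quotients if and only if $K$ has countably many extreme
points. In that case we characterize these traces. In the opposite
case, every countable noncyclic simple Riesz group is a quotient of
such a dimension group. The same dividing line occurs in dynamics. We
prove that a minimal action of any countable group on any compact
metrizable space has dynamical comparison as soon as one element of the
group has only countably many ergodic measures. Conversely, every
minimal homeomorphism of the Cantor set with uncountably many ergodic
measures is a generator of a topologically free action of the free
group of rank two without comparison.
\end{abstract}

\maketitle

\section{Introduction}
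\label{sec:intro}

In this paper, finite sets count as countable, and $\bN$ contains $0$.
Let $(G,u)$ be a simple dimension group with order unit. Its normalized
traces form a Choquet simplex $S(G,u)$, whose extreme points are the
\emph{pure} traces. For $\tau\in S(G,u)$, put
\[
 Z(\tau)=\{\sigma\in S(G,u) \mid \sigma(\ker\tau)=\{0\}\}.
\]
We are concerned with two conditions from \cite{BeH}.
\begin{itemize}
\item The trace $\tau$ is \emph{refinable} if, for all
 $a_1,a_2,b\in G^+$ with $\tau(b)=\tau(a_1)+\tau(a_2)$, we can write
 $b=b_1+b_2$ with $b_i\in G^+$ and $\tau(b_i)=\tau(a_i)$.
\item A compact set $Z$ of traces is \emph{good} if, for all $a\in G$
 and $b\in G^+$ with $0<\sigma(a)<\sigma(b)$ for each $\sigma\in Z$,
 there is $a'\in G$ with $0<a'<b$ and $\sigma(a')=\sigma(a)$ for each
 $\sigma\in Z$.
\end{itemize}
They are algebraic forms of the homogeneity conditions used in
\cite{Ak,DMY,ADMY} to classify measures on the Cantor set. Bezuglyi and
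Handelman related the gap between them to perforation in $G/\ker\tau$.
When $G$ has finitely many pure traces, Handelman and Roy
\cite[Theorem 8.1]{HR} proved that $\tau$ is refinable if and only if
$Z(\tau)$ is good, and that $G/\ker\tau$ is then unperforated. Their
tool is a one-sided form of Kronecker's theorem which, as they show,
fails in infinite dimension. Our first result settles the question for
all metrizable trace spaces.

\begin{thmA}
For a nonempty metrizable Choquet simplex $K$, the following conditions
are equivalent:
\begin{itemize}
\item[(i)] the extreme boundary $\partial_eK$ is countable;
\item[(ii)] $Z(\tau)$ is good for every refinable trace $\tau$ of every
 simple dimension group $G$ with trace space $K$;
\item[(iii)] $G/\ker\tau$ is unperforated for all such $G$ and $\tau$.
\end{itemize}
\end{thmA}

When (i) holds, Theorem \ref{ref:thm} gives a criterion for
refinability in terms of the closure of $\ker\tau$ in $\Aff K$. When it
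fails, there is no restriction at all on the quotients. The terms in
the next statement are recalled in section \ref{sec:quot}.

\begin{thmB}
Let $K$ be a metrizable Choquet simplex with $\partial_eK$ uncountable,
let $M$ be a countable atomless simple refinement monoid, and let
$v\in M\setminus\{0\}$. Then there are a countable simple dimension
group $(G,u)$ with trace space $K$ and a surjective V-homomorphism
$G^+\to M$ which sends $u$ to $v$.
\end{thmB}

In particular, every countable noncyclic simple Riesz group is the
quotient of such a group $G$ by a convex subgroup.

The theorem behind the positive half of Theorem A is about monoids, and
it applies equally to group actions. Let a group $\Gamma$ act minimally
on a compact metrizable space $X$. For a closed set $A$ and an open set
$V$, write $A\prec V$ if there are open sets $W_1,\dots,W_n$ covering
$A$ and $\gamma_1,\dots,\gamma_n\in\Gamma$ such that the $\gamma_jW_j$
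are pairwise disjoint subsets of $V$. The action has \emph{dynamical
comparison} \cite{Ke} if $A\prec V$ whenever $U,V$ are nonempty open
sets, $A\subseteq U$ is closed, and $\mu(U)<\mu(V)$ for every invariant
probability measure $\mu$. (There may be no such measure.)

\begin{thmC}
Let a countable group $\Gamma$ act minimally on a compact metrizable
space. If some element of $\Gamma$ has only countably many ergodic
invariant probability measures, then the action has dynamical
comparison.
\end{thmC}

No amenability, freeness or dimension hypothesis is made, and the
element need not be minimal. It may be any uniquely ergodic
homeomorphism, or any homeomorphism with countably many recurrent
points. If the action is also topologically free and has no invariant
probability measure, it follows from \cite{Ma} that its reduced crossed
product is simple and purely infinite. The hypothesis of Theorem C is
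sharp, for each minimal Cantor system separately.

\begin{thmD}
Let $T$ be a minimal homeomorphism of the Cantor set with uncountably
many ergodic invariant probability measures. Then there is a
homeomorphism $\Psi$ such that $T$ and $\Psi$ generate a topologically
free action of the free group of rank two which preserves a probability
measure and does not have dynamical comparison.
\end{thmD}

Thus a minimal homeomorphism of the Cantor set has countably many
ergodic measures if and only if every countable group of homeomorphisms
containing it has comparison.

Comparison goes back to Glasner and Weiss \cite{GW}. On zero-dimensional
spaces, it holds for groups of subexponential growth \cite{DZ}, for all
amenable groups by recent work of Glasner and Liu \cite{GL}, and for
minimal actions with amenable orbit relation by Elek and Tim\'ar
\cite{ET}. On general spaces, it is known for minimal actions of groups
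of polynomial growth \cite{Na} and for minimal amenable actions of many
nonamenable groups \cite{GGKN}. Geffen, Hua and Kranz \cite{GHK}
transfer it from a minimal open subgroupoid which has no invariant
measure. In Theorem C the subsystem always has invariant measures, and
they are the main difficulty. Melleray \cite{Me} asked whether all
minimal Cantor actions have comparison, and Boldrini and Prasad
\cite{BP} gave counter-examples for the free group of infinite rank. We
follow them in using monoid-valued measures and Baire category. The new
point in Theorem D is that $T$ is prescribed.

Section \ref{sec:quot} collects the facts that we need on monoids, and
section \ref{sec:aux} proves a variational lemma. These are combined in
section \ref{sec:suf} with a random selection argument to give the
central result, Theorem \ref{suf:thm}. We apply it to traces in section
\ref{sec:ref}, and to actions in section \ref{sec:act}, where Theorem C
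is proved. Theorems D and B are proved in sections \ref{sec:counterex}
and \ref{sec:univ}. Section \ref{sec:ex} completes the proof of Theorem
A and also constructs a measure which is weakly refinable but not
refinable.

\section{Refinable quotients of monoids}
\label{sec:quot}

Our monoids are commutative, nonzero and \emph{conical}: $x+y=0$
implies $x=y=0$. We write $x\le y$ if $y=x+z$ for some $z$. This
relation need not be antisymmetric. An element $u$ is an \emph{order
unit} if each $x$ satisfies $x\le nu$ for some $n$, and the monoid is
\emph{simple} if all nonzero elements are order units. It is
\emph{atomless} if each nonzero element is a sum of two nonzero
elements.

In a \emph{refinement monoid}, any equation $x_1+x_2=y_1+y_2$ admits
elements $z_{ij}$ with $x_i=z_{i1}+z_{i2}$ and $y_j=z_{1j}+z_{2j}$. By
induction, any finite family of decompositions of one element as a
finite sum then has a common refinement, indexed by the product of the
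index sets. In particular, if $x\le ny$, then $x$ is a sum of $n$
elements $\le y$.

A \emph{state} of a monoid $(N,u)$ with order unit is an additive map
$\sigma\colon N\to[0,\infty)$ with $\sigma(u)=1$. The states form a
compact convex set $S(N,u)$, possibly empty, and its extreme points are
called \emph{pure}. For $a\in N$, we put $\wh a(\sigma)=\sigma(a)$. We
say that $N$ \emph{has comparison} if $a\le b$ whenever $b\neq0$ and
$\wh a<\wh b$ at every state. Without this property, one still has the
following consequence of a theorem of Goodearl and Handelman; see
\cite[Proposition 2.1]{OPR}.

\begin{lemma}
\label{quot:GH}
In a simple monoid, if $y\neq 0$ and $\wh x<\wh y$ at every state, then
$nx\le ny$ for all sufficiently large $n$.
\end{lemma}

A homomorphism $\varphi\colon N\to M$ is a \emph{V-homomorphism}
\cite{Do} if $\varphi^{-1}(0)=\{0\}$ and if, whenever
$\varphi(b)=x_1+x_2$, we can write $b=b_1+b_2$ with $\varphi(b_i)=x_i$.
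The same then holds for all finite sums. If $\varphi$ is also
surjective, we call $M$ a \emph{refinable quotient} of $N$. Such a
quotient of a refinement monoid is a refinement monoid. The next three
lemmas are standard.

\begin{lemma}
\label{quot:small}
Let $M$ be a simple refinement monoid. Any finitely many nonzero
elements have a nonzero common lower bound. Either $M\cong\bN$, or $M$
is atomless. In the second case, for $z\neq0$ and $k\ge1$, there is
$z'\neq0$ with $kz'\le z$.
\end{lemma}

\begin{proof}
If $x,y\neq0$, then $x$ is a sum of elements $\le y$, one of which is
nonzero. This gives the first assertion. Suppose that $p\neq 0$ is not
a sum of two nonzero elements. Then every element is a multiple of $p$.
A refinement of $np=mp$ has exactly one nonzero entry in each row and
column, so $n=m$. Thus $M\cong\bN$. If $M$ is atomless, split $z$ into
$k$ nonzero terms and take a common lower bound.
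\end{proof}

\begin{lemma}
\label{quot:division}
Let $e$ be an order unit of a refinement monoid $N$, let $a\in N$ and
let $k\ge1$. Then $a=kf+s$ for some $f,s\in N$ with $s\le ke$.
\end{lemma}

\begin{proof}
Write $a=\sum_i a_i$ with $e=a_i+a_i'$ for each $i$. A common refinement
$e=\sum_j e_j$ of these decompositions of $e$ gives $a=\sum_j n_je_j$
with $n_j\in\bN$. Divide each $n_j$ by $k$ with remainder.
\end{proof}

\begin{lemma}
\label{quot:pairs}
Let $\varphi\colon N\to M$ be a V-homomorphism from a refinement
monoid, and let
\[
 R=\{r=(r_1,r_2)\in N\times N \mid \varphi(r_1)=\varphi(r_2)\}.
\]
If $r\in R$, $r_1=\sum_\alpha a_\alpha$ and $r_2=\sum_\beta b_\beta$,
then $r=\sum_{\alpha,\beta}r^{\alpha\beta}$ for elements
$r^{\alpha\beta}$ of $R$ with $\sum_\beta r_1^{\alpha\beta}=a_\alpha$
and $\sum_\alpha r_2^{\alpha\beta}=b_\beta$.
\end{lemma}

\begin{proof}
Write $r_2=\sum_\alpha c_\alpha$ with
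$\varphi(c_\alpha)=\varphi(a_\alpha)$, and let $(r_2^{\alpha\beta})$
refine the equation $\sum c_\alpha=\sum b_\beta$. Then
$\varphi(a_\alpha)=\sum_\beta\varphi(r_2^{\alpha\beta})$, and this
decomposition lifts to $a_\alpha$.
\end{proof}

\section{An auxiliary result}
\label{sec:aux}

The next proposition turns improvements at finitely many points into a
uniform estimate. The weights $1+1/n$ in its proof are borrowed from
Fonf's polyhedral renorming of Banach spaces with a countable boundary
\cite{Fo}. We write $\|\cdot\|$ for the supremum norm.

\begin{prop}
\label{aux:prop}
Let $K$ be a nonempty compact convex subset of a locally convex space,
with $\partial_eK$ countable. Let $\cW$ be a nonempty set of nonnegative
continuous convex functions on $K$, and let $C>0$. Suppose that, for
each $w\in\cW$, $t\in(0,1)$, $\delta>0$ and each finite set
$F\subseteq\partial_eK$, there is $w'\in\cW$ with
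\[
 w'\le w+Ct+\delta \ \text{ on } K
 \et
 w'\le(1-t)w+\delta \ \text{ on } F.
\]
Then $\inf_{w\in\cW}\|w\|=0$.
\end{prop}

\begin{proof}
Let $W$ be the set of nonnegative continuous convex functions $f$ such
that, for each $\delta>0$, some $w\in\cW$ satisfies $w\le f+\delta$. It
is nonempty and closed in $C(K)$. List $\partial_eK$ as
$\sigma_1,\sigma_2,\dots$, with repetitions if necessary, and put
\[
 \Phi(f)=\sup_{n\ge1}\,(1+1/n)f(\sigma_n) \qquad (f\in W).
\]
This is a nonnegative continuous function on $W$. By Bauer's maximum
principle, $f$ attains its maximum at some $\sigma_n$. Hence
$\Phi(f)>\|f\|$ unless $f=0$.

Fix $\eta\in(0,1)$. Ekeland's variational principle \cite{Ek} provides
$f\in W$ such that
\begin{equation}
\label{aux:ekeland}
 \Phi(f')\ge\Phi(f)-\eta\|f'-f\| \quad\text{for all } f'\in W.
\end{equation}
It suffices to show that $\|f\|\le\eta C$, and we may assume that
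$f\neq0$. Choose $n_0$ with $(1+1/n_0)\|f\|<\Phi(f)$, and then
$t\in(0,1)$ so small that
\begin{equation}
\label{aux:t}
 (1+1/n_0)(\|f\|+2Ct)\le(1-t)\Phi(f).
\end{equation}
Let $0<\delta<Ct/2$. Take $w\in\cW$ with $w\le f+\delta$, and let $w'$
be given by the hypothesis for $F=\{\sigma_1,\dots,\sigma_{n_0}\}$. The
function $f'=\max\{w',(1-t)f\}$ belongs to $W$ and satisfies
\[
 (1-t)f\le f'\le f+Ct+2\delta \ \text{ on } K,
 \qquad
 f'\le(1-t)f+2\delta \ \text{ on } F.
\]
Using the second estimate for $n\le n_0$, and the first together with
\eqref{aux:t} for $n>n_0$, we get $\Phi(f')\le(1-t)\Phi(f)+4\delta$.
Moreover $\|f'-f\|\le t\max\{\|f\|,C\}+2\delta$. Substituting in
\eqref{aux:ekeland} and letting $\delta\to0$ gives
\[
 \|f\|\le\Phi(f)\le\eta\max\{\|f\|,C\}.
\]
As $\eta<1$, this yields $\|f\|\le\eta C$.
\end{proof}

\section{A sufficient condition for comparison}
\label{sec:suf}

\begin{thm}
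\label{suf:thm}
Let $(N,u)$ be a refinement monoid with order unit which has comparison
and has only countably many pure states. Then every simple refinable
quotient of $N$ has comparison.
\end{thm}

Fix a surjective V-homomorphism $\varphi\colon N\to M$ with $M$ simple,
and put $K=S(N,u)$. If $K$ is empty, then $a\le b$ for all $a,b\in N$
with $b\neq0$, and the same holds in $M$. The theorem is also clear if
$M\cong\bN$. So we assume, for the rest of the section, that $K$ is
nonempty and that $M$ is atomless. Let $R$ be as in Lemma
\ref{quot:pairs}. For $r\in R$, we write $\varphi(r)$ for the common
value of $\varphi(r_1)$ and $\varphi(r_2)$.

The goal is to cut an element of $R$ into two nearly equal parts,
uniformly on $K$ and in both coordinates at once. We allow ourselves to
discard a piece whose image in $M$ is small.

\begin{lemma}
\label{suf:unit}
For each nonzero $z\in M$, there is an order unit $e$ of $N$ with
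$\varphi(e)\le z$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\sigma_2,\dots$ list the pure states. As $M$ is atomless,
there are nonzero $z_1,z_2,\dots$ in $M$ with $z_1+\dots+z_n\le z$ for
all $n$. Since $\varphi(u)$ is a sum of elements $\le z_n$, the element
$u$ is a sum of elements whose images are $\le z_n$. One of these, say
$e_n$, has $\sigma_n(e_n)>0$. The sets
$\{\sigma\in K\mid\sigma(e_1+\dots+e_n)=0\}$ form a decreasing sequence
of closed faces. Their intersection is a closed face which contains no
pure state, so it is empty. By compactness, $\wh e>0$ on $K$ for some
$e=e_1+\dots+e_n$. Comparison in $N$ then gives $u\le me$ for large $m$.
\end{proof}

The next lemma is proved by the probabilistic method with alterations.

\begin{lemma}
\label{suf:thin}
Let $r\in R$, $z\in M\setminus\{0\}$, $t\in(0,1)$, $\delta>0$, and let
$F\subseteq K$ be finite. Then $r=p+q+d$ with $p,q,d\in R$,
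$\varphi(d)\le z$ and, for $i=1,2$,
\[
 \wh p_i\le t\,\wh r_i+\delta \ \text{ on } K,
 \qquad
 \wh q_i\le(1-t)\,\wh r_i+\delta \ \text{ on } F.
\]
\end{lemma}

\begin{proof}
Let $C>0$ be an upper bound for $\wh r_1$ and $\wh r_2$. Choose
$\epsilon>0$ with $(4|F|+1)\epsilon C\le\delta$, and an integer
$k\ge\epsilon^{-3}$. By Lemmas \ref{quot:small} and \ref{suf:unit},
there is an order unit $e$ of $N$ with $2k\varphi(e)\le z$. By Lemma
\ref{quot:division}, we have $r_i=s_i+kf_i$ with $s_i\le ke$. View these
as decompositions with $k+1$ terms, $s_i$ being the term of index $0$.
Lemma \ref{quot:pairs} gives elements $r^{\alpha\beta}\in R$ for
$0\le\alpha,\beta\le k$. Let $d$ be the sum of those with $\alpha=0$ or
$\beta=0$. Then $\varphi(d)\le\varphi(s_1)+\varphi(s_2)\le z$. Put
$P=\{1,\dots,k\}^2$ and $r^\circ=\sum_{\pi\in P}r^\pi$, so that
$r=r^\circ+d$.

For each $\alpha=1,\dots,k$, we have
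$f_1=\sum_{\beta=0}^kr_1^{\alpha\beta}$. A common refinement of these $k$
decompositions is indexed by the maps from $\{1,\dots,k\}$ to
$\{0,\dots,k\}$. Identify such a map with the part of its graph that
lies in $P$, and treat $f_2$ in the symmetric way. For $i=1,2$, we
obtain a family $\Omega_i$ of subsets of $P$, each of cardinality at
most $k$, and elements $f_i^\omega\in N$ for $\omega\in\Omega_i$, with
\[
 f_i=\sum_{\omega\in\Omega_i}f_i^\omega
 \et
 r_i^\pi=\sum_{\omega\in\Omega_i,\ \omega\ni\pi}f_i^\omega
 \quad(\pi\in P).
\]
In particular $r_i^\circ=\sum_\omega|\omega|f_i^\omega$. Apply Lemma
\ref{quot:pairs} again, to each $r^\pi$. This writes $r^\circ$ as a sum
of terms $r^{\pi,\omega_1,\omega_2}\in R$, where $\omega_i\in\Omega_i$
and $\pi\in\omega_1\cap\omega_2$. For fixed $\pi$ and $\omega_i$, the
$i$th coordinates of these terms add up to $f_i^{\omega_i}$.

Let $Q$ be a random subset of $P$ which contains each point
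independently with probability $t$. Call a set $\omega$ \emph{crowded}
if $|\omega\cap Q|>t|\omega|+\epsilon k$. By Chebyshev's inequality, a
given $\omega\in\Omega_i$ is crowded with probability at most
$1/(4\epsilon^2k)\le\epsilon/4$. Let $p$ be the sum of the terms
$r^{\pi,\omega_1,\omega_2}$ for which $\pi\in Q$ and neither $\omega_1$
nor $\omega_2$ is crowded. Let $q$ be the sum of the other terms. For
every outcome, we have on all of $K$
\[
 \wh p_i
 \le\sum_{\omega\in\Omega_i\text{ not crowded}}
     |\omega\cap Q|\,\wh{f_i^\omega}
 \le t\,\wh{r_i^\circ}+\epsilon k\wh f_i
 \le t\,\wh{r_i^\circ}+\epsilon C.
\]
This gives the first estimate. It also shows that the random variables
\[
 \Delta_{\sigma,i}=t\sigma(r_i^\circ)+\epsilon C-\sigma(p_i)
 \qquad(\sigma\in F,\ i=1,2)
\]
are nonnegative. Each term is placed in $p$ with probability at least
$t-\epsilon$, so each $\Delta_{\sigma,i}$ has mean at most
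$2\epsilon C$. Fix an outcome for which their sum is at most
$4|F|\epsilon C$. Then, for $\sigma\in F$,
\[
 \sigma(q_i)=(1-t)\sigma(r_i^\circ)-\epsilon C+\Delta_{\sigma,i}
 \le(1-t)\sigma(r_i)+\delta. \qedhere
\]
\end{proof}

\begin{lemma}
\label{suf:half}
Let $r\in R$, $z\in M\setminus\{0\}$ and $\epsilon>0$. Then $r=a+b+d$
with $a,b,d\in R$, $\varphi(d)\le z$, and
$\max\{\wh a_i,\wh b_i\}\le\wh r_i/2+\epsilon$ on $K$ for $i=1,2$.
\end{lemma}

\begin{proof}
Call a decomposition $r=a+b+d$ in $R$ \emph{admissible} if
$\varphi(d)+z'\le z$ for some $z'\neq0$. For example, $r=r+0+0$ is
admissible. Let $\cW$ be the set of the convex functions
\[
 w=\max\big\{0,\ \wh a_1-\wh r_1/2,\ \wh b_1-\wh r_1/2,\
     \wh a_2-\wh r_2/2,\ \wh b_2-\wh r_2/2\big\}
\]
attached to admissible decompositions. Let $C>0$ bound $\wh r_1$ and
$\wh r_2$. It suffices to check the hypothesis of Proposition
\ref{aux:prop}.

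Let $a,b,d,z',w$ be as above, and let $t,\delta,F$ be given. Choose
$z''\neq0$ with $3z''\le z'$. Apply Lemma \ref{suf:thin} to $a$ and to
$b$ with the parameters $z'',t/2,\delta/2,F$, obtaining $a=p+q+d'$ and
$b=p'+q'+d''$. Now exchange $p$ and $p'$, by putting
\[
 a^*=q+p',\qquad b^*=q'+p,\qquad d^*=d+d'+d''.
\]
The decomposition $r=a^*+b^*+d^*$ is admissible, because
$\varphi(d^*)+z''\le z$. On $K$, we have
$\wh{a_i^*}\le\wh a_i+Ct+\delta$. On $F$, the inequality
$\wh b_i\le\wh r_i-\wh a_i$ gives
\[
 \wh{a_i^*}-\frac{\wh r_i}{2}
 \le\Big(1-\frac t2\Big)\wh a_i+\frac t2\,\wh b_i
     -\frac{\wh r_i}{2}+\delta
 \le(1-t)\Big(\wh a_i-\frac{\wh r_i}{2}\Big)+\delta.
\]
The same estimates hold with the roles of $a$ and $b$ exchanged. So the
function $w'$ attached to the new decomposition is as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suf:thm}]
We first show that, for $x,y\in M$ and $k\ge1$,
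\begin{equation}
\label{suf:claim}
 2^kx\le2^ky \quad\Longrightarrow\quad
 x\le y+z \ \text{ for all } z\in M\setminus\{0\}.
\end{equation}
Let $k=1$, and write $x=\varphi(g)$ and $y=\varphi(h)$. Since
$2x\le\varphi(2h)$, there is $c\le2h$ with $\varphi(c)=2x$. Thus
$r=(2g,c)\in R$. Choose $z_1\neq0$ with $3z_1\le z$, an order unit $e$
with $\varphi(e)\le z_1$, and $\epsilon>0$ with $\epsilon<\wh e$ on $K$.
Let $r=a+b+d$ be given by Lemma \ref{suf:half} for $z_1$ and $\epsilon$.
As $2g=a_1+b_1+d_1$ and $\wh b_1\le\wh g+\epsilon$, we have
$\wh g<\wh a_1+\wh d_1+\wh e$. We also have
$\wh a_2\le\wh h+\epsilon<\wh h+\wh e$. Comparison in $N$ gives
$g\le a_1+d_1+e$ and $a_2\le h+e$. Therefore
\[
 x\le\varphi(a_1)+2z_1=\varphi(a_2)+2z_1\le y+3z_1\le y+z.
\]
For $k>1$, write $z=z'+z''$ with $z',z''\neq0$. The case just treated
gives $2^{k-1}x\le2^{k-1}y+z'\le2^{k-1}(y+z')$, and \eqref{suf:claim}
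follows by induction.

Now suppose that $y\neq0$ and that $\sigma(x)<\sigma(y)$ for all
$\sigma\in S(M,\varphi(u))$. By compactness, there is $n\ge2$ with
$\sigma(x)<(1-1/n)\sigma(y)$ for all such $\sigma$. Choose $z\neq0$ with
$nz\le y$, and write $y=y_0+z$ with $(n-1)z\le y_0$. Then $y_0\neq0$ and
$\sigma(x)<\sigma(y_0)$ for all $\sigma$. By Lemma \ref{quot:GH}, we
have $2^kx\le2^ky_0$ for some $k\ge1$. So \eqref{suf:claim} gives
$x\le y_0+z=y$.
\end{proof}

\section{Application to refinable traces}
\label{sec:ref}

We use the following facts; see \cite{EHS}, \cite[Chapter 14]{G}, or the
introduction of \cite{BeH} for the first two, and
\cite[Theorem 11.14]{G} for the third.
\begin{itemize}
\item[(F1)] If $(G,u)$ is a noncyclic simple dimension group and
 $K=S(G,u)$, then the functions $\wh g$ $(g\in G)$ are dense in
 $\Aff K$, and $g>0$ if and only if $\wh g>0$ on $K$.
\item[(F2)] Let $K$ be a Choquet simplex, and let $G$ be a torsion-free
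 abelian group with a homomorphism $g\mapsto\wh g$ onto a dense subgroup
 of $\Aff K$. Suppose that $\wh u=\un$. With the order described in (F1),
 $(G,u)$ is a simple dimension group with trace space $K$.
\item[(F3)] Let $K$ be a Choquet simplex, $X\subseteq\partial_eK$ a
 compact set, and $f_1\le f_2$ elements of $\Aff K$. Any continuous
 function on $X$ lying between $f_1|_X$ and $f_2|_X$ extends to an
 element of $\Aff K$ lying between $f_1$ and $f_2$.
\end{itemize}
Recall also that $(\Aff K)^*$ is a vector lattice, in which
$\rho^+(f)=\sup\{\rho(f')\mid0\le f'\le f\}$ for $f\ge0$.

The next result proves the implications (i) $\Rightarrow$ (ii) and
(i) $\Rightarrow$ (iii) of Theorem A, the case $G\cong\bZ$ being
trivial. The group $G$ need not be countable.

\begin{thm}
\label{ref:thm}
Let $(G,u)$ be a noncyclic simple dimension group with countably many
pure traces, let $\tau\in K=S(G,u)$, and let $H=\ker\tau$. The following
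conditions are equivalent:
\begin{itemize}
\item[(i)] $\tau$ is refinable;
\item[(ii)] $Z(\tau)$ is good;
\item[(iii)] the closure of $\wh H$ in $\Aff K$ is a linear subspace,
 and its annihilator is a sublattice of $(\Aff K)^*$.
\end{itemize}
If they hold, then $G/H$ is a simple dimension group.
\end{thm}

For a simplex of finite dimension, the sublattice condition says that
the annihilator is spanned by traces lying in pairwise disjoint faces;
compare \cite[Appendix 2]{H}.

\begin{proof}
Put $Z=Z(\tau)$. Since $\tau\in Z$, two elements of $G$ agree on $Z$
exactly when their difference lies in $H$.

(i) $\Rightarrow$ (ii): By (F1), the refinement monoid $G^+$ has
comparison. Condition (i) says that $M=\tau(G^+)$ is a refinable
quotient of it. The monoid $M$ is simple, and its states correspond to
the elements of $Z$. By Theorem \ref{suf:thm}, it has comparison.
Writing an element of $G$ as a difference of two order units, we deduce
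that
\begin{equation}
\label{ref:pos}
 \wh g>0\text{ on } Z \quad\Longrightarrow\quad \tau(g)\in M
 \qquad (g\in G).
\end{equation}
If $ng\in G^++H$ with $n\ge1$, then either $g\in H$ or $\wh g>0$ on $Z$.
So $G/H$ is unperforated. Its positive cone $M$ is a simple refinement
monoid, and the last assertion of the theorem follows. If $b\in G^+$ and
$0<\wh a<\wh b$ on $Z$, then $\tau(b)=\tau(a)+\tau(b-a)$ is a
decomposition in $M$, by \eqref{ref:pos}. Lifting it to $b$ gives the
element $a'$ required by (ii).

(ii) $\Rightarrow$ (i): Let $a_1,a_2,b\in G^+$ with
$\tau(b)=\tau(a_1)+\tau(a_2)$. We may assume that $a_1,a_2\neq0$. Then
$0<\wh a_1<\wh b$ on $Z$, and (ii) provides $b_1$.

(i), (ii) $\Rightarrow$ (iii): Let $f\in\Aff K$ vanish on $Z$, and let
$\epsilon>0$. Choose $g,e\in G$ with $\|\wh g-f\|<\epsilon$ and
$\epsilon<\wh e<2\epsilon$. On $Z$ we have $0<\wh g+\wh e<2\wh e$. By
(ii), there is $h\in H$ with $0<g+e-h<2e$, and so
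$\|f-\wh h\|<3\epsilon$. Thus the closure of $\wh H$ is the space of
functions that vanish on $Z$. Now let $\rho$ annihilate $\wh H$. By
(F1), we have $\rho^+(\wh b)=\sup\{\rho(\wh a)\mid 0\le a\le b\}$ for
$b\in G^+$. By (i), this depends only on $\tau(b)$. Hence $\rho^+$
annihilates $\wh H$.

(iii) $\Rightarrow$ (ii): Let $b\in G^+$ and $0<\wh a<\wh b$ on $Z$. We
must show that the nonempty open convex set
$O=\{f\in\Aff K\mid0<f<\wh b\text{ on }K\}$ meets $\wh a+\wh H$. If not,
it misses the closure of $\wh a+\wh H$, which is an affine subspace. The
Hahn--Banach theorem then gives $\rho\neq0$ annihilating $\wh H$, with
$\rho(\wh a)\ge\sup_O\rho=\rho^+(\wh b)$. This means that
$\rho^+(\wh b-\wh a)+\rho^-(\wh a)\le0$. That is impossible, since by
(iii) the functionals $\rho^+$ and $\rho^-$ are nonnegative multiples of
elements of $Z$, and they are not both zero.
\end{proof}

\section{Application to group actions}
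\label{sec:act}

Let a countable group $\Gamma$ act on a compact metrizable
zero-dimensional space $Y$. The \emph{type semigroup} $\Typ(\Gamma)$ is
the quotient of $C(Y,\bN)$ which identifies $\sum_j\un_{A_j}$ with
$\sum_j\un_{\gamma_jA_j}$, for clopen sets $A_j$ and
$\gamma_j\in\Gamma$. It is a refinement monoid with order unit $[Y]$,
its states are the invariant probability measures, and it is simple if
the action is minimal \cite{Me}. For clopen sets, the conditions
$[A]\le[B]$ and $A\prec B$ are equivalent, and both mean that the pieces
of some clopen partition of $A$ have disjoint translates in $B$.

\begin{cor}
\label{act:cor}
Suppose that $\Gamma$ acts minimally on $Y$, and that some amenable
subgroup $\Lambda$ of $\Gamma$ has only countably many ergodic invariant
probability measures. Then $\Typ(\Gamma)$ has comparison, and so the
action has dynamical comparison.
\end{cor}

\begin{proof}
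The monoid $\Typ(\Lambda)$ has comparison by \cite[Theorem A(i)]{GL}
(applied to $\Lambda\times\bZ$ if $\Lambda$ is finite). For cyclic
$\Lambda$, which is all that Theorem C requires, this already follows
from \cite[Theorem 6.33]{DZ} and \cite[Proposition 2.15]{Me}.

The map $C(Y,\bN)\to\Typ(\Gamma)$ is a V-homomorphism. Indeed, let
$f=\sum\un_{A_j}$ and $g_1+g_2=\sum\un_{\gamma_jA_j}$. There are clopen
partitions $\gamma_jA_j=B_{j1}\sqcup B_{j2}$ with
$g_i=\sum_j\un_{B_{ji}}$, and these pull back to a decomposition of $f$.
It follows that $\Typ(\Gamma)$ is a refinable quotient of
$\Typ(\Lambda)$, and Theorem \ref{suf:thm} applies.
\end{proof}

To pass to general spaces, we need a lemma on a single homeomorphism
$T$ of a compact metrizable space $X$. For $h\in C(X)$, define the
ergodic sums $h^{(k)}$ $(k\in\bZ)$ by $h^{(0)}=0$ and
$h^{(k+1)}=h^{(k)}+h\circ T^k$. Recall that if $\int h\,d\mu>0$ for all
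$T$-invariant probability measures $\mu$, then $h^{(n)}>0$ on $X$ for
all large $n$, and $h^{(k)}\to\pm\infty$ uniformly as $k\to\pm\infty$.

\begin{lemma}
\label{act:null}
Let $D\subseteq X$ be closed and null for all $T$-invariant probability
measures. Let $O$ be an open set which meets every minimal set of $T$.
Then $D$ is covered by open sets $W_k$ $(k\in\bZ)$ such that the sets
$T^kW_k$ are pairwise disjoint and contained in $O$.
\end{lemma}

\begin{proof}
Choose a continuous $g\colon X\to[0,1]$ with $\{g>0\}=O$. The support of
an invariant measure contains a minimal set, so $g$ has positive
integral for every such measure. By Dini's theorem, there is a
continuous $f\ge0$, equal to $1$ on $D$, such that the same is true of
$h=g-2f$. Choose $n\ge1$ with $h^{(n)}>0$, and put
$q=n^{-1}\sum_{j=0}^{n-1}h^{(j)}$. Then $q\circ T-q+h=h^{(n)}/n>0$, that
is, $q+2f<q\circ T+g$. Iterating, we get
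\begin{equation}
\label{act:queue}
 q+2f<q\circ T^j+g^{(j)} \qquad(j\ge1).
\end{equation}
Define
\[
 W_k=\{x\in X\mid T^kx\in O,\ \ q(x)<g^{(k)}(x)<q(x)+2f(x)\}.
\]
Let $x\in D$. The sequence $g^{(k)}(x)$ is nondecreasing and runs from
$-\infty$ to $\infty$ by steps of size at most $1$. So it takes a value
in $(q(x),q(x)+2)$. For the largest $k$ giving that value, we have
$g(T^kx)>0$, and thus $x\in W_k$.

Suppose that $T^kx=T^lx'$ with $x\in W_k$, $x'\in W_l$ and $j=k-l>0$.
Then $x'=T^jx$, and \eqref{act:queue} gives
\[
 g^{(k)}(x)=g^{(j)}(x)+g^{(l)}(x')>g^{(j)}(x)+q(T^jx)>q(x)+2f(x),
\]
which contradicts $x\in W_k$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $X$ be the space, and let $T\in\Gamma$ have countably many ergodic
measures. The result is clear if $X$ is finite. So we assume that $X$
has no isolated points and that all orbits are infinite. Then the
$\Gamma$-invariant measures have no atoms.

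We first build a zero-dimensional extension from sets with null
boundaries, in the spirit of \cite{SW}. Let $\lambda$ be a convex
combination, with positive coefficients, of all the $\Gamma$-translates
of the ergodic measures of $T$. The family of $\lambda$-null sets is
$\Gamma$-invariant, and these sets are null for every $T$-invariant
probability measure. The regular open sets with $\lambda$-null boundary
form a $\Gamma$-invariant Boolean algebra. It contains a base of $X$,
since only countably many spheres with a given centre have positive
measure. Let $\cB$ be a countable $\Gamma$-invariant subalgebra which
still contains a base. Let $Y$ be its Stone space, and let
$\widetilde B\subseteq Y$ be the clopen set corresponding to $B\in\cB$.
The natural equivariant map $\pi\colon Y\to X$ sends an ultrafilter to
the unique point in the closures of all its members, and
\[
 \pi^{-1}(B)\subseteq\widetilde B\subseteq\pi^{-1}(\overline B)
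 \qquad(B\in\cB).
\]
The first inclusion shows that the translates of any nonempty
$\widetilde B$ cover $Y$. So $\Gamma$ acts minimally on $Y$. If $\nu$ is
a $T$-invariant probability measure on $Y$, then
$\nu(\widetilde B)=\pi_*\nu(B)$ for all $B\in\cB$, so $\nu$ is
determined by $\pi_*\nu$. Thus $T$ has countably many ergodic measures
on $Y$, and Corollary \ref{act:cor} applies to $Y$.

Now let $A\subseteq U$ and $V$ be as in the definition of comparison.
Choose $A'\in\cB$ with $A\subseteq A'\subseteq U$. Fix $v\in V$, and
write $V\setminus\{v\}$ as an increasing union of nonempty sets
$B_n\in\cB$ whose closures lie in $V\setminus\{v\}$. For each
$\Gamma$-invariant probability measure $\nu$ on $Y$, we have
\[
 \nu(\widetilde{A'})\le\pi_*\nu(U)<\pi_*\nu(V)
 =\sup_n\nu(\widetilde{B_n}).
\]
By compactness, a single set $B=B_n$ satisfies
$\nu(\widetilde{A'})<\nu(\widetilde B)$ for all such $\nu$. By
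comparison on $Y$, the set $A'$ is the join of sets
$A_1,\dots,A_m\in\cB$ which have pairwise disjoint translates in $B$.
The closed set $D=A\setminus\bigcup A_j$ lies in the union of the
boundaries of the $A_j$, so it is $\lambda$-null. It remains to show
that $D\prec V_0$, where $V_0=V\setminus\overline B$ is open and
nonempty.

The minimal sets of $T$ are pairwise disjoint and each carries an
ergodic measure, so there are countably many of them. Choose a point
$x_n$ in each one. Choose pairwise disjoint nonempty open sets
$V_n\subseteq V_0$ $(n\ge1)$, and $\gamma_n\in\Gamma$ with
$\gamma_nx_n\in V_n$. Apply Lemma \ref{act:null} to
$O=\bigcup_n\gamma_n^{-1}V_n$. The open sets
$W_{k,n}=W_k\cap T^{-k}\gamma_n^{-1}V_n$ cover $D$, and the translates
$\gamma_nT^kW_{k,n}$ are pairwise disjoint subsets of $V_0$. Passing to
a finite subcover gives $D\prec V_0$, and hence $A\prec V$.
\end{proof}

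\section{A class of counter-examples}
\label{sec:counterex}

We now show that countability cannot be weakened in Theorem
\ref{suf:thm}, whichever countable simple dimension group one starts
from. As usual, $\Inf G=\{g\in G\mid\wh g=0\}$.

\begin{prop}
\label{counterex:prop}
Let $(G,u)$ be a countable simple dimension group with uncountably many
pure traces. Then there are a subgroup $H\supseteq\Inf G$ and nonzero
elements $a,b\in G^+$ with $3a+2b\le u$, such that
\begin{itemize}
\item[(i)] $H\cap G^+=\{0\}$, and the map $G^+\to(G^++H)/H$ is a
 V-homomorphism;
\item[(ii)] $3a-2b\in H$, but $b-a\notin G^++H$.
\end{itemize}
\end{prop}

\begin{proof}
The pure traces form an uncountable separable metrizable space. So the
set $E$ of its condensation points is nonempty and has no isolated
points. By (F1) and (F3), if $c>0$ and $\sigma_1,\dots,\sigma_m$ are
distinct pure traces, then
\begin{equation}
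\label{counterex:dense}
 \{(\sigma_1(x),\dots,\sigma_m(x))\mid0<x<c\}
 \ \text{ is dense in }\ \textstyle\prod_j\,[0,\sigma_j(c)].
\end{equation}
Hence we can choose $a,b>0$, with $\wh a,\wh b<1/5$, such that both
\[
 U_1=\{\sigma\in E\mid\sigma(b)<\sigma(a)\}
 \et
 U_2=\{\sigma\in E\mid\sigma(b)>2\sigma(a)\}
\]
are nonempty. Put $g=b-a$. We say that a subgroup $H$ is \emph{guarded}
by a finite family of nonempty open subsets of $E$ if, for each
$h\in H$, the function $\wh g+\wh h$ is negative throughout some member
of the family. This implies that $g\notin G^++H$.

Let $h_0=3a-2b$. On $U_1$, we have $\wh g<0<\wh h_0$. On $U_2$, both
$\wh g+\wh h_0=2\wh a-\wh b$ and $\wh h_0$ are negative. So
$\wh g+k\wh h_0$ is negative on $U_1$ for $k\le0$, and on $U_2$ for
$k\ge1$. Thus $H_0=\Inf G+\bZ h_0$ is guarded.

Suppose that $H_n$ is guarded by $V_1,\dots,V_m$, and that
$c-a_1-a_2\in H_n$ with $a_1,a_2,c>0$. As each $V_j$ is infinite, we can
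pick $2m$ distinct traces $\sigma_{j1},\sigma_{j2}\in V_j$. By
\eqref{counterex:dense}, we can write $c=c_1+c_2$ with $c_1,c_2>0$, in
such a way that $\sigma_{ji}(c_i)<\sigma_{ji}(a_i)$ for all $j$ and $i$.
Put
\[
 H_{n+1}=H_n+\bZ(c_1-a_1),
 \qquad
 V_{ji}=\{\sigma\in V_j\mid\sigma(c_i)<\sigma(a_i)\}.
\]
We have $c_2-a_2\equiv-(c_1-a_1)$ modulo $H_n$. So each element of
$H_{n+1}$ has the form $h+k(c_i-a_i)$ with $h\in H_n$, $k\ge0$ and
$i\in\{1,2\}$. If $\wh g+\wh h<0$ on $V_j$, then
$\wh g+\wh h+k(\wh c_i-\wh a_i)<0$ on $V_{ji}$. Thus $H_{n+1}$ is
guarded by the nonempty open sets $V_{ji}$.

List the triples $(a_1,a_2,c)$ of nonzero elements of $G^+$ so that each
occurs infinitely often. At stage $n$, perform the above step for the
$n$th triple if $c-a_1-a_2\in H_n$, and put $H_{n+1}=H_n$ otherwise. The
union $H$ of the $H_n$ satisfies (ii). Since $g\notin G^++H$, it
contains no order unit, so $H\cap G^+=\{0\}$. The lifting property in
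(i) holds by construction for decompositions with nonzero terms, and it
is trivial for the others.
\end{proof}

Let $T$ be a minimal homeomorphism of the Cantor set $X$, and let
$K^0(X,T)$ be the quotient of $C(X,\bZ)$ by the coboundaries, with order
unit $u=[X]$. It is a countable noncyclic simple dimension group, its
normalized traces are the invariant probability measures, and every such
group with order unit arises in this way \cite{HPS}. Moreover, if $U$ is
clopen and $0\le a\le[U]$, then $a=[A]$ for some clopen $A\subseteq U$;
see \cite[Section 1]{BeH}.

Consequently, a V-homomorphism $\varphi\colon K^0(X,T)^+\to M$ defines a
$T$-invariant \emph{V-measure} $m(U)=\varphi([U])$. This means that $m$
is finitely additive on clopen sets, vanishes only on the empty set, and
that every finite decomposition of $m(U)$ in $M$ is realized by a clopen
partition of $U$. If $m(U)=m(V)$, then some homeomorphism from $U$ to
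$V$ preserves $m$. This is Vaught's back-and-forth argument \cite{Do}:
one refines a pair of matched partitions alternately in $U$ and in $V$,
and copies each refinement to the other side.

\begin{proof}[Proof of Theorem D]
Apply Proposition \ref{counterex:prop} to $G=K^0(X,T)$, and let $m$ be
the resulting V-measure. Let $\cA$ be the Polish group of homeomorphisms
of $X$ which preserve $m$. As $H$ contains no order unit, some trace
vanishes on $H$ \cite[Proposition 5.1]{HR}. The corresponding
probability measure is $\cA$-invariant.

Choose disjoint clopen sets $U,V$ with $[U]=3a$ and $[V]=2b$, and clopen
sets $A,B$ with $[A]=a$ and $[B]=b$. Since $m(U)=m(V)$, the open set
$\cO=\{\Psi\in\cA\mid\Psi(U)=V\}$ is nonempty. Let $\Psi\in\cO$. Every
probability measure $\mu$ invariant under $T$ and $\Psi$ satisfies
$3\mu(A)=2\mu(B)>0$, and so $\mu(A)<\mu(B)$. However $A\prec B$ would
give $m(A)\le m(B)$, that is, $b-a\in G^++H$. So the action generated by
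$T$ and $\Psi$ does not have comparison.

It remains to make the action topologically free. Fix $x\in X$. For a
reduced word $w$ in $T$ and $\Psi$, let $\cO_w$ be the open set of those
$\Psi\in\cA$ for which the images of $x$ under the terminal segments of
$w$, including the empty one, are distinct. We show that $\cO_w$ is
dense, by induction on the number of letters $\Psi^{\pm1}$ in $w$. If
there are none, then $\cO_w=\cA$. Otherwise write $w=T^k\Psi^sw'$ with
$s=\pm1$. Let $\Psi\in\cO_{w'}$ and $y=w'x$. Take a small clopen
neighbourhood of $y$ which contains no other point of the trajectory of
$x$ along $w'$. It contains infinitely many points $y'\neq y$ of the
$T$-orbit of $y$. For each of them there is $\rho\in\cA$, supported in
the neighbourhood and given piecewise by powers of $T$, with
$\rho y=y'$. Replace $\Psi^s$ by $\Psi^s\rho$. As $w$ is reduced, this
does not change the trajectory along $w'$. For all but finitely many
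$y'$, the new points $T^i\Psi^sy'$, with $i$ between $0$ and $k$, avoid
that trajectory. This proves the density of $\cO_w$.

By Baire's theorem, some $\Psi\in\cO$ belongs to every $\cO_w$. Then $x$
has trivial stabilizer in the free group, and its orbit is dense.
\end{proof}

\begin{cor}
Let a countable amenable group $\Lambda$ act minimally on the Cantor
set. Every countable group of homeomorphisms containing the image of
$\Lambda$ has dynamical comparison if and only if $\Lambda$ has
countably many ergodic invariant probability measures.
\end{cor}

\begin{proof}
Sufficiency is Corollary \ref{act:cor}. For necessity,
\cite[Theorem C(ii)]{GL} provides a minimal homeomorphism $T$ with the
same invariant probability measures as $\Lambda$. In the preceding proof
we have $\Inf G\subseteq H$, so $\Lambda$ preserves $m$. The same sets
$A$ and $B$ then show that comparison fails for the group generated by
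$\Lambda$, $T$ and $\Psi$.
\end{proof}

\section{Realization of arbitrary quotients}
\label{sec:univ}

We prove Theorem B in two steps. The first one ignores the trace space.
It is a simple version of Dobbertin's construction of V-measures
\cite{Do}, arranged so that the Bratteli diagram is simple.

\begin{lemma}
\label{univ:lemma}
Let $M$ and $v$ be as in Theorem B. There are a countable noncyclic
simple dimension group $(G_0,u_0)$ and a surjective V-homomorphism
$\varphi_0\colon G_0^+\to M$ with $\varphi_0(u_0)=v$.
\end{lemma}

\begin{proof}
Consider homomorphisms $\psi\colon\bN^k\to M$ which send the basis
vectors to nonzero elements $x_1,\dots,x_k$. We describe two ways of
factoring $\psi$ through another homomorphism of this kind.

First, suppose that $\psi(b)=y_1+y_2$. Write $b$ as a sum of basis
vectors and refine the resulting equation in $M$. This gives a two-term
decomposition of $x_i$ for each occurrence of the $i$th basis vector.
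For each $i$, take a common refinement of these decompositions and omit
the zero terms. We obtain a factorization $\bN^k\to\bN^l\to M$ in which
the image of $b$ is a sum of two elements mapping to $y_1$ and $y_2$.

Second, choose $c\neq0$ with $x_i=c+x_i'$ for all $i$. Each $x_i'$ is a
sum of elements $\le c$, and each of these gives a two-term
decomposition of $c$. Let $c=\sum_jc_j$ be a common refinement of all of
them, with the zero terms omitted. Then $x_i=\sum_jn_{ij}c_j$ with all
$n_{ij}\ge1$. This is a factorization through a strictly positive
matrix.

Start with the map $\bN\to M$ sending $1$ to $v$, and alternate the two
operations. Only countably many equations $\psi(b)=y_1+y_2$ arise, so we
can arrange that each is treated at some later stage. The direct limit
is the positive cone of a countable simple dimension group $G_0$, and it
carries a V-homomorphism $\varphi_0$ to $M$. Let $u_0$ be the image of
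the initial generator. Each element of $M$ is at most
$nv=\varphi_0(nu_0)$ for some $n$, so $\varphi_0$ is surjective. As $M$
is atomless, so is $G_0^+$, and thus $G_0$ is not cyclic.
\end{proof}

\begin{proof}[Proof of Theorem B]
Write the group of Lemma \ref{univ:lemma} as $G_0=K^0(X,T)$, with $T$
minimal and $u_0=[X]$. The uncountable Polish space $\partial_eK$
contains a Cantor set, and we identify $X$ with such a subset. Below,
$\mu$ ranges over the $T$-invariant probability measures, viewed also as
traces of $G_0$. Put
\[
 G_1=\Big\{(f,g)\in\Aff K\times G_0\ \Big|\
   \int_Xf\,d\mu=\mu(g)\text{ for all }\mu\Big\},
 \qquad u=(\un,u_0).
\]

The first projection of $G_1$ is dense in $\Aff K$. Indeed, let
$f\in\Aff K$ and $\epsilon>0$. By (F1), there is $h\in C(X,\bZ)$ with
$|\int_X(h-f)\,d\mu|<\epsilon$ for all $\mu$. For large $n$, the ergodic
average $(h-f|_X)^{(n)}/n$ has norm at most $\epsilon$. By (F3), it
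extends to $f'\in\Aff K$ with $\|f'\|\le\epsilon$, and then
$(f+f',[h])\in G_1$. By (F2), $(G_1,u)$ is a simple dimension group with
trace space $K$, in which $(f,g)>0$ means that $f>0$ on $K$.

If $(f,g)>0$, then $g>0$ by (F1). We claim that the second projection
$G_1^+\to G_0^+$ is a V-homomorphism. Let $(f,g)>0$ and $g=g_1+g_2$ with
$g_1,g_2>0$. Represent $g_1$ by $h\in C(X,\bZ)$. Since
$0<\int h\,d\mu<\int_Xf\,d\mu$ for all $\mu$, we have
$0<h^{(n)}<f^{(n)}$ on $X$ for some $n\ge1$. Define continuous functions
on $X$ by
\[
 q=\frac{h^{(n)}}{f^{(n)}}
 \et
 f_1=\frac fn\sum_{j=0}^{n-1}q\circ T^{-j}.
\]
Then $0<f_1<f$ on $X$, and
$\int f_1\,d\mu=n^{-1}\int qf^{(n)}\,d\mu=\mu(g_1)$ for all $\mu$. Choose
$\epsilon>0$ with $2\epsilon\le f$ on $K$ and
$\epsilon\le f_1\le f-\epsilon$ on $X$. By (F3), $f_1$ extends to an
element of $\Aff K$ between $\epsilon$ and $f-\epsilon$. Then
$(f_1,g_1)+(f-f_1,g_2)$ is the required decomposition of $(f,g)$.

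As $\Aff K$ is separable, some countable subgroup of $G_1$ contains $u$
and has dense image in $\Aff K$. Each of its elements poses countably
many lifting problems of the above kind. Adjoining solutions and
repeating, we obtain a countable subgroup $G$ for which
$G^+\to G_0^+$ is still a V-homomorphism. This map is surjective because
it sends $u$ to $u_0$. By (F2), $(G,u)$ is a simple dimension group with
trace space $K$, and we conclude by composing with $\varphi_0$.
\end{proof}

\section{A class of examples}
\label{sec:ex}

To obtain traces from Theorem B, we need refinement monoids with
suitable homomorphisms to $\bQ$. Wehrung \cite{We} embedded simple
monoids into simple refinement monoids, and simple Riesz groups of rank
one with perforation are constructed by Pardo and his coauthors; see
\cite{OPP} and the references there. The following variant is
self-contained and gives both of our examples.

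A \emph{weight} on a monoid is an additive map $x\mapsto|x|$ to the
nonnegative rationals which vanishes only at $0$. An element is
\emph{rigid} if no other element has the same weight. Fix
$\theta\in[0,1)$, and call a weighted monoid a \emph{$\theta$-monoid} if
all of its elements of weight $>\theta$ are rigid. An extension
$M_0\subseteq M$ of $\theta$-monoids is \emph{conservative} if $M_0$
contains every element of $M$ whose weight is at most $1$ and lies in
the group generated by the weights of $M_0$. This relation is
transitive, and rigid elements remain rigid in conservative extensions.

\begin{prop}
\label{ex:prop}
Every finitely generated $\theta$-monoid $M_0$ has a conservative
extension $M$ which is a countable atomless simple refinement monoid,
and in which every element is a sum of rigid elements.
\end{prop}

\begin{proof}
Any $\theta$-monoid is simple, since two nonzero elements have positive
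multiples of equal weight $>\theta$. We show that each of the following
problems can be solved in a finitely generated conservative extension of
$M_0$:
\begin{itemize}
\item[(a)] to write a given $a\neq0$ as $z+z'$ with $z,z'$ nonzero and
 rigid;
\item[(b)] to find a refinement $(z_{ij})$ of a given equation
 $a_1+a_2=b_1+b_2$ with nonzero terms.
\end{itemize}
The union of a chain of such extensions, in which every problem that
arises is eventually treated, is then the required monoid.

Let $M'$ be obtained from $M_0$ by adjoining the new generators, subject
only to the relation $z+z'=a$ in case (a), and to the four refinement
relations in case (b). Grade $M'$ by giving degree $0$ to $M_0$, degree
$1$ to $z,z_{11},z_{22}$, and degree $-1$ to $z',z_{12},z_{21}$. In a
word of degree $0$, we can pair the generators of degree $1$ with those
of degree $-1$, and replace each pair by the element of $M_0$ prescribed
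by the relations. In case (b), two pairings differ by exchanges of
$a_1+a_2$ with $b_1+b_2$. So the result is independent of the pairing,
and it is unchanged when a defining relation is applied to the word.
Thus $M_0$ embeds in $M'$ as the part of degree $0$. In case (a), the
parts of degree $1$ and $-1$ are $z+M_0$ and $z'+M_0$.

Let $A\subseteq\bQ$ be the cyclic group generated by the weights of
$M_0$. Extend the weight to $M'$ by giving weight $t$ to $z$, or to
$z_{11}$. The relations determine the weights of the other new
generators. They all exceed some $\delta>0$ when $t$ lies in a small
interval around $|a|/2$, or around $|a_1||b_1|/|a_1+a_2|$. Choose a
rational $t$ in this interval whose order in $\bQ/A$ exceeds $2/\delta$.
An element $x$ of degree $n$ satisfies $|x|\equiv nt$ modulo $A$, and
$-1/\delta\le n\le1/\delta$ if $|x|\le1$. So, among the elements of
weight at most $1$, the weight determines the degree, and a weight in
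$A$ forces degree $0$. In case (a), it follows that each of $z$ and $z'$
is rigid if its weight is at most $1$.

Finally, identify any two elements of $M'$ which have the same weight
$>\theta$. This is a congruence, and it is trivial on $M_0$. The
quotient is a conservative extension which solves the problem.
\end{proof}

\begin{example}
\label{ex:perf}
Let $K$ be a metrizable Choquet simplex with $\partial_eK$ uncountable.
There is a countable simple dimension group with trace space $K$ which
has a refinable trace $\tau$ such that $Z(\tau)=\{\tau\}$ is not good
and the quotient by $\ker\tau$ is perforated.
\end{example}

This gives the remaining implications of Theorem A.

\begin{proof}
Apply Proposition \ref{ex:prop} with $\theta=0$ to the submonoid of
$\bQ$ generated by $2/5$ and $3/5$. We obtain a submonoid $M$ of $\bQ$
which contains $2/5$, $3/5$ and $1$, but not $1/5$. Theorem B with $v=1$
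gives $(G,u)$ and a V-homomorphism $G^+\to M$. It extends to a refinable
trace $\tau$ with $\tau(G^+)=M$. As $\tau(G)\subseteq\bQ$, we have
$Z(\tau)=\{\tau\}$. Choose $g\in G$ with $\tau(g)=1/5$. Then the class
of $2g$ in $G/\ker\tau$ is positive and that of $g$ is not. Taking $a=g$
and $b=u$ in the definition shows that $\{\tau\}$ is not good.
\end{proof}

Write $G=K^0(X,T)$, and let $\mu$ be the measure corresponding to
$\tau$. The homeomorphisms preserving $\mu$ act minimally on $X$, and
they act transitively on the clopen sets of any given measure. By Lemma
\ref{quot:pairs}, $\ker\tau$ is generated by the differences $[U]-[V]$
with $\mu(U)=\mu(V)$. So $\mu$ is the \emph{only} probability measure
invariant under all these homeomorphisms. Yet there are clopen sets of
measures $2/5$ and $3/5$ and none of measure $1/5$. By \cite{GW}, $\mu$
is therefore not the measure of any uniquely ergodic minimal
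homeomorphism. This sharpens the negative answer in \cite{BeH} to a
question of Akin; see \cite{Ni} for other homogeneous measures that are
not good.

Our last example concerns the notions of \cite{DMY,ADMY}. A clopen set
$U$ is \emph{refinable} for a measure $\mu$ if every expression of
$\mu(U)$ as a finite sum of measures of clopen sets is realized by a
clopen partition of $U$. The measure is \emph{refinable} if all clopen
sets are. It is \emph{weakly refinable} if $X$ is refinable and every
clopen set has a finite partition into refinable ones. We know of no
earlier example separating these two conditions.

\begin{example}
Some minimal homeomorphism of the Cantor set has an invariant
probability measure which is weakly refinable but not refinable.
\end{example}

\begin{proof}
Let $\theta=1/2$. Let $M_0$ be obtained from the free monoid on two
generators $x,y$ of weight $1/2$ by identifying elements of equal weight
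$\ge1$. Let $M$ be given by Proposition \ref{ex:prop}, and let $v=x+y$.
By Lemma \ref{univ:lemma} and the facts recalled in section
\ref{sec:counterex}, there are a minimal homeomorphism of $X$ and an
invariant V-measure $m$ with values in $M$ and $m(X)=v$. The formula
$\mu(U)=|m(U)|$ defines an invariant probability measure.

If $m(U)$ is rigid and $\mu(U)=\sum\mu(U_i)$, then $m(U)=\sum m(U_i)$,
and this decomposition is realized by a partition of $U$. So $U$ is
refinable. Since $v$ is rigid and every element of $M$ is a sum of rigid
elements, $\mu$ is weakly refinable.

Now write $X=U\sqcup V$ with $m(U)=x$ and $m(V)=y$, and partition $U$
into clopen sets $U_i$ with each $m(U_i)$ rigid. We have
$\mu(V)=\sum\mu(U_i)$. If $V$ were refinable, it would have a partition
into sets $V_i$ with $\mu(V_i)=\mu(U_i)$. Rigidity would give
$m(V_i)=m(U_i)$ for all $i$, and so $y=x$, a contradiction.
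\end{proof}

\end{document}
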